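\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\K}{\mathcal{K}}

\title{Longest Unbordered Factor Queries\\ in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word is \emph{unbordered} if none of its non-empty proper prefixes is also its suffix. We show that a word $w$ of length $n$ can be preprocessed deterministically in $\Oh(n\log^5 n)$ time so that a longest unbordered factor of \emph{any fragment} of $w$ can be reported in $\Oh(\log^6 n)$ time. This solves a problem raised by Cording, Gagie, Knudsen, and Kociumaka. The best previous method spends linear time on each query [Mieno, 2026]. More generally, a query may prescribe one interval for the start of the factor and another for its end. We also show that, unlike period queries, these queries cannot be supported in polylogarithmic time on dynamic collections of words under concatenation, unless the Strong Exponential Time Hypothesis fails.
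\end{abstract}

\section{Introduction}

The extent to which a word $w$ overlaps itself has two classical measures: its smallest period $\per(w)$, and the length $\mu(w)$ of its longest unbordered factor. One always has $\mu(w)\le\per(w)$. Ehrenfeucht and Silberger~\cite{ES} asked when equality is forced. After work by Duval~\cite{Duval}, Harju and Nowotka~\cite{HarjuN}, and others, Holub and Nowotka~\cite{HolubN} obtained the asymptotically tight condition $\mu(w)\le\frac37|w|$.

The algorithmic side of this comparison asks whether $\mu$ is as easy to compute as $\per$. Loptev et al.~\cite{LKS} began its study, and Gawrychowski et al.~\cite{GKSS} achieved $\Oh(n^{1.5})$ worst-case time. Kociumaka, Kundu, Mohamed, and Pissis~\cite{KKMP} computed the longest unbordered prefix of every suffix of $w$ in $\Oh(n\log n)$ time with high probability. Recently, Mieno~\cite{Mieno} computed $\mu(w)$ in $\Oh(n)$ time over integer alphabets.

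For the fragments of a word, the gap between the two measures has remained exponential. After linear preprocessing, the smallest period of any fragment can be found in $\Oh(\log n)$ time~\cite{KRRW}. Cording et al.~\cite{CGKK} raised the corresponding problem for $\mu$ and remarked that it ``appears to be a much more difficult task''. To our knowledge, no published solution combines subquadratic preprocessing with sublinear query time over integer alphabets.

\medskip\noindent\textbf{Our Contribution.}
We give a deterministic data structure with quasilinear construction time and polylogarithmic query time (Theorem~\ref{thm:main}). Given two intervals $I$ and $J$, it returns a longest unbordered factor that starts in $I$ and ends in $J$. It thus supports orthogonal range searching on the set of all unbordered fragments, which may have $\Theta(n^2)$ elements. The value of $\mu$ for a fragment takes one query, and so does each entry of the array of~\cite{KKMP}. The solution rests on a new combinatorial fact. Suppose that an unbordered word $u$ occurs only once in $xuy$, that it cannot be extended there to a longer unbordered factor, and that $|x|\le|y|$. Then a prefix of $u$ of length at least $|x|/50$ occurs in $y$.

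We also identify a setting in which the two measures differ. The periods of $g$ words of polynomial length, built by $g$ concatenations, can be computed in $g\log^{\Oh(1)}g$ time~\cite{DK,KRRW}. Under the Strong Exponential Time Hypothesis (SETH), their values of $\mu$ cannot be computed in $\Oh(g^{2-\epsilon})$ time (Theorem~\ref{thm:lower}).

\medskip\noindent\textbf{Structure of the Paper.}
Section~\ref{sec:back} fixes the notation, collects known tools, and states the problem. Section~\ref{sec:comb} proves the combinatorial fact above. The data structure is described in Section~\ref{sec:algo} and analysed in Section~\ref{sec:analysis}. Section~\ref{sec:final} lists open questions, and Appendix~\ref{app:lower} proves the lower bound.

\section{Background}\label{sec:back}

\noindent\textbf{Definitions and Notation.}
We fix a word $w=w[0]\cdots w[n-1]$ over an ordered alphabet and work in the word RAM model. After sorting, we may assume that the letters are integers smaller than $n$. The integers $0,\dots,n$ are called \emph{positions}. The \emph{fragment} $w[i\dd j)=w[i]\cdots w[j-1]$ \emph{starts} at $i$ and \emph{ends} at $j$. Factors of $w$ are always represented by fragments. We write $\lcp(s,t)$ for the length of the longest common prefix of $w[s\dd n)$ and $w[t\dd n)$, and $\lcs(s,t)$ for that of the longest common suffix of $w[0\dd s)$ and $w[0\dd t)$.

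A \emph{border} of a word is a non-empty proper prefix that is also a suffix. A non-empty word is \emph{bordered} if it has a border and \emph{unbordered} otherwise. A word has \emph{period} $q\ge1$ if any two of its letters at distance $q$ are equal. A \emph{match with shift} $\delta>0$ is a non-empty interval $[a\dd e)$ with $w[a\dd e)=w[a+\delta\dd e+\delta)$. Such a match is the same thing as a border of $w[a\dd e+\delta)$.

An unbordered fragment $w[i\dd j)$ with $l\le i<j\le r$ is \emph{inextensible in} $w[l\dd r)$ if every other fragment $w[i'\dd j')$ with $l\le i'\le i$ and $j\le j'\le r$ is bordered.

\medskip\noindent\textbf{Useful Properties of Unbordered Words.}
The shortest border of a word is unbordered, and distinct occurrences of an unbordered word do not overlap. A word of length at least $q+q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$~\cite{FW}. The next two facts are also known.

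\begin{proposition}[\cite{Duval,HarjuN}]\label{prop:basic}
\leavevmode
\begin{enumerate}
\item[(a)] Let $u=w[i\dd j)$ be the longest unbordered prefix of $w[i\dd r)$. For every $j'\in(j\dd r]$, some non-empty prefix of $u$ is a suffix of $w[j\dd j')$.
\item[(b)] If $v$ is a proper prefix of an unbordered word $u$, then $vu$ is unbordered.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The shortest border of $w[i\dd j')$ is unbordered, so it is a prefix of $u$. If its occurrence ending at $j'$ started before $j$, then $u$ would be bordered.
(b) A border of $vu$ of length at most $|v|$ is a border of $u$. A longer one has the form $vv'$, where $v'$ is a border of $u$.
\end{proof}

\noindent\textbf{Algorithmic Toolbox.}
All the following constructions are deterministic.

\begin{proposition}[\cite{KRRW}]\label{prop:ps}
After $\Oh(n)$-time preprocessing, $\lcp$, $\lcs$, and the following \emph{prefix-suffix queries} take $\Oh(1)$ time. Given fragments $x,y$ and an integer $d\ge1$, report the lengths in $[d\dd 2d)$ of all prefixes of $x$ that are suffixes of $y$. These lengths form an arithmetic progression. In particular, the smallest period of a fragment can be found in $\Oh(\log n)$ time.
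\end{proposition}

\begin{proposition}[Synchronizing sets~\cite{KK}]\label{prop:sync}
For each integer $1\le\tau\le n/2$, one can construct in $\Oh(n)$ time a set $A_\tau\subseteq[0\dd n-2\tau]$ of size $\Oh(n/\tau)$ with two properties.
\begin{description}
\item[Consistency.] If $t\in A_\tau$ and $w[s\dd s+2\tau)=w[t\dd t+2\tau)$, then $s\in A_\tau$.
\item[Density.] For $0\le i\le n-3\tau+1$, we have $A_\tau\cap[i\dd i+\tau)=\emptyset$ if and only if $\per(w[i\dd i+3\tau-1))\le\tau/3$.
\end{description}
\end{proposition}

We fix such a set for each power of two $\tau\le n/2$ and call its elements \emph{anchors}.

\begin{proposition}[Range maxima~\cite{GBT}]\label{prop:range}
For $D\in\{2,3\}$, any $m$ weighted points in $D$ dimensions can be preprocessed in $\Oh(m\log^{D-1}m)$ time and space so that a heaviest point in an axis-parallel box can be found in $\Oh(\log^{D-1}m)$ time.
\end{proposition}

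We also use heavy paths~\cite{ST}. For a set $A$ of positions and $d\ge1$, the forest $\mathcal F(A,d)$ has as nodes the distinct words $w[t\dd t+k)$ with $t\in A$ and $k\ge d$. The parent of a word longer than $d$ is obtained by deleting its last letter. The weight of a word is the number of positions of $A$ at which it starts. Joining each non-leaf to one child of largest weight partitions the forest into \emph{heavy paths}. Every other edge at least halves the weight, so for each $t\in A$ the prefixes of $w[t\dd n)$ meet $\Oh(\log n)$ heavy paths. The forest is stored in compacted form and is obtained from the suffix tree of $w$ in $\Oh(n)$ time. For a heavy path $\pi$, we denote its top word by $Z_\pi^+$, this word without its last letter by $Z_\pi$, and its bottom word by $R_\pi$.

\medskip\noindent\textbf{Problem Definition.}
We want to preprocess $w$ for the following queries.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
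\textsc{Longest Unbordered Factor Query}\\
\textbf{Input:} Two intervals of positions $I=[l\dd l']$ and $J=[r'\dd r]$.\\
\textbf{Output:} A longest unbordered fragment $w[i\dd j)$ with $i\in I$ and $j\in J$, if one exists.
\end{minipage}}

\medskip\noindent
Taking $I=J=[l\dd r]$ gives $\mu(w[l\dd r))$. Every correct answer to a query is inextensible in $w[l\dd r)$.

\begin{example}
Let $w=\mathtt{babbaabbab}$, so that $\per(w)=7$. For $I=J=[0\dd10]$, an answer is $w[0\dd6)=\mathtt{babbaa}$. For $I=J=[1\dd9]$, an answer is $w[2\dd6)=\mathtt{bbaa}$.
\end{example}

\section{Combinatorial Tools}\label{sec:comb}

Our goal is Lemma~\ref{lem:key}. It says that an answer lying far from both ends of the queried fragment has a long repeated prefix or suffix. We start with the maximal-suffix argument of Crochemore and Perrin~\cite{CP}, which also underlies the critical suffixes of Holub and Nowotka~\cite{HolubN}.

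\begin{lemma}\label{lem:mismatch}
Let $[a\dd e)$ be a match with shift $\delta$.
\begin{enumerate}
\item[(a)] If $e+\delta<n$ and $w[e]\ne w[e+\delta]$, there is $\alpha\in[a\dd e]$ such that all borders of $w[\alpha\dd e+\delta+1)$ are longer than $e-a+1$.
\item[(b)] If $a>0$ and $w[a-1]\ne w[a-1+\delta]$, there is $\beta\in[a+\delta\dd e+\delta]$ such that all borders of $w[a-1\dd\beta)$ are longer than $e-a+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, we only prove (a). Let $z=w[a\dd e)$, $c=w[e+\delta]$, and $c'=w[e]$. Order the alphabet so that $c<c'$, and let $vc'=w[\alpha\dd e+1)$ be the lexicographically greatest suffix of $zc'$. A border of length at most $|z|+1$ has the form $v'c$, where $v'$ is a suffix of $z$. If $|v'|\le|v|$, then $v'c$ is a prefix of $vc'$. Otherwise, $vc'$ is a prefix of $v'$. In both cases $v'c'>vc'$, a contradiction.
\end{proof}

The next lemma shows that short borders cannot account for all the fragments in a large square of endpoints. Distances between pairs of positions are taken in the maximum norm.

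\begin{lemma}\label{lem:square}
Let $L\ge1$, and let $Q$ be the set of integer pairs within distance $6L$ of a pair $(i_0,j_0)$. Suppose that, for every $(i,j)\in Q$, we have $0\le i<j\le n$ and $w[i\dd j)$ is bordered. Then one of these fragments has a border of length at least $L$.
\end{lemma}
\begin{proof}
Suppose that all their borders are shorter than $L$. For $P=(i,j)\in Q$, let $b(P)$ be the length of the shortest border of $w[i\dd j)$.

\emph{Successors.}
Let $P$ be within distance $5L$ of $(i_0,j_0)$. View its shortest border as a match with shift $\delta$, and extend it to a maximal match $[a\dd e)$ with this shift. Then $e-a<L$, since otherwise an intermediate extension of length $L$ would be a border of a fragment in $Q$. Hence $a>0$ and $e+\delta<n$, and both parts of Lemma~\ref{lem:mismatch} apply. Call $(\alpha,e+\delta+1)$ the \emph{right successor} of $P$ and $(a-1,\beta)$ its \emph{left successor}. Each successor $P'$ is within distance $e-a$ of $P$. It therefore belongs to $Q$, and
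\begin{equation}\label{eq:succ}
\operatorname{dist}(P,P')<b(P'),\qquad b(P)<e-a+1<b(P')<L.
\end{equation}

Let $P'$ be the right successor and let $k\in[a\dd e)$. The shortest border of $P'$ ends with $w[k+\delta\dd e+\delta+1)$. As this border occurs at $\alpha$, the latter word occurs at $k'=k+b(P')-(e+1-\alpha)$. Thus,
\begin{equation}\label{eq:copy}
k<k'<k+b(P'),\qquad \lcp(k,k')=e-k.
\end{equation}

\emph{Doubling.}
Now let $P=(i,j)$ be within distance $4L$ of $(i_0,j_0)$, with maximal match $[a\dd e)$. Let $P_1$ and $P_2$ be its right and left successors, and let $P_3$ be the right successor of $P_2$. The maximal match of $P_2$ contains $[a-1\dd e]$, so it contains $i$ and ends at some $e'>e$. Applying~\eqref{eq:copy} with $k=i$ to $P$ and to $P_2$, we get positions $i_1\in(i\dd i+b(P_1))$ and $i_3\in(i\dd i+b(P_3))$ such that
\[
b(P)\le\lcp(i,i_1)=e-i<e'-i=\lcp(i,i_3).
\]
So $i$, $i_1$, and $i_3$ are three distinct occurrences of the unbordered word $w[i\dd i+b(P))$. They do not overlap, whence $\max(i_1,i_3)\ge i+2b(P)$. It follows that some $P'\in\{P_1,P_3\}$ has $b(P')>2b(P)$. By~\eqref{eq:succ}, it also satisfies $\operatorname{dist}(P,P')<2b(P')$.

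Start at $(i_0,j_0)$ and repeat this step. The values of $b$ more than double and stay below $L$, so the total distance travelled stays below $4L$. The step can thus be repeated forever, which is impossible.
\end{proof}

Mieno~\cite{Mieno} also separates uniquely occurring factors from repeated ones and examines both directions. His key lemma says that a certain prefix or suffix of a longest unbordered factor does \emph{not} recur. We need a quantitative statement of the opposite kind.

\begin{lemma}\label{lem:key}
Let $u=w[i\dd j)$ be inextensible in $w[l\dd r)$, suppose that $u$ occurs there only once, and let $i-l\le r-j$. If $p$ is the length of the longest prefix of $u$ occurring in $w[j\dd r)$, then $i-l\le50p$.
\end{lemma}
\begin{proof}
Suppose that $r-j\ge i-l>50p$. We have $p\ge1$ by Proposition~\ref{prop:basic}(a), and $p<|u|$ because $u$ occurs only once. Put $M=[i-24p\dd i]$. As $u$ is inextensible, Lemma~\ref{lem:square} applies with $L=2p$ to the square $M\times[j+p+1\dd j+25p+1]$. It yields a position $j'$ in the second interval and a border of length at least $2p$ of some $w[a\dd j')$ with $a\in M$.

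For this $j'$, choose a longest border among all fragments $w[a\dd j')$ with $a\in M$. View it as a match $[a\dd e)$ with shift $\delta=j'-e$. We claim that $e\le i$ and $j'<r$ imply $w[e]=w[j']$. Otherwise, Lemma~\ref{lem:mismatch}(a) gives $\alpha\in[a\dd e]\subseteq M$. The fragment $w[\alpha\dd j'+1)$ is bordered, so it has a border longer than $e-a+1$. Deleting the last letter leaves a border of $w[\alpha\dd j')$ longer than $e-a$, contrary to our choice.

Hence, while $e\le i$, we may increment both $e$ and $j'$. The border remains a longest one, because the maximum length grows by at most one when $j'$ is incremented. After at most $24p$ steps we have
\[
e>i,\qquad e-a\ge2p,\qquad j+p<j'\le j+49p+1\le r.
\]
The word $w[i\dd e)$ now occurs as $w[i+\delta\dd j')$. Since $u$ is unbordered, this occurrence starts at or after $j$, and so $e-i\le p$. Consequently, $i+\delta>j$ and $i-a\ge p$.

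By Proposition~\ref{prop:basic}(a), a non-empty prefix $v$ of $u$ is a suffix of $w[j\dd i+\delta)$, and $|v|\le p$. The match contains $[i-p\dd i)$, so $v$ also ends at position $i$. By Proposition~\ref{prop:basic}(b), $vu$ is an unbordered extension of $u$ within $w[l\dd r)$, a contradiction.
\end{proof}

\section{Algorithm}\label{sec:algo}

The data structure has two levels. The first handles one starting position at a time. The second is built using the first, and it handles all starting positions just before an anchor simultaneously. Lemma~\ref{lem:key} allows us to select $\Oh(\log n)$ anchors per query. During the construction we also collect a set $\K$ of unbordered fragments, which are stored explicitly.

\subsection{Handling One Starting Position ($\Last$ Function)}\label{sec:last}

The following notion generalises the hooks of~\cite{KKMP}.

\begin{mydef}[Covered Position]
A word $V$ \emph{covers} a position $h$ if some non-empty prefix of $V$ is a suffix of $w[0\dd h)$. The length of the shortest such prefix is $\ov(V,h)$; if there is none, $\ov(V,h)=\infty$. We write $\Last(V,r)$ for the largest position $h\le r$ not covered by $V$.
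\end{mydef}

Position $0$ is never covered, and $\Last(\varepsilon,r)=r$. For a fragment $V$, Proposition~\ref{prop:ps} gives $\ov(V,h)$ in $\Oh(\log n)$ time. If this value is finite, then $w[h-\ov(V,h)\dd h)$ is unbordered. We call this fragment the \emph{witness} of $(V,h)$. Proposition~\ref{prop:basic}(a) immediately gives the following.

\begin{observation}\label{obs:first}
Let $u=w[i\dd j)$ be the longest unbordered prefix of $w[i\dd r)$, let $Z$ and $Z^+$ be prefixes of $u$ with $|Z^+|=|Z|+1$, and let $s\in[j\dd r]$. If $Z^+$ does not occur in $w[j\dd s)$, then $\Last(Z,s)=j$.
\end{observation}

\subparagraph{Implementation}
Consider the heavy paths of $\mathcal F([0\dd n),1)$. For each path $\pi$ and each position $s$ at which $Z_\pi^+$ starts, we store with $\pi$ the \emph{record}
\[
(h,\theta),\qquad\text{where } h=\Last(Z_\pi,s)\text{ and }\theta=\ov(R_\pi,h).
\]
If $\theta$ is finite, the witness of $(R_\pi,h)$ is added to $\K$. The records of each path are kept in a balanced tree ordered by $h$, with subtree maxima of $\theta$. Each suffix of $w$ keeps the list of paths that it meets. There are $\Oh(n\log n)$ records.

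\begin{lemma}\label{lem:last}
This structure can be built in $\Oh(n\log^3n)$ time. Given a fragment $V$ and a position $r$, it computes $\Last(V,r)$ in $\Oh(\log^2n)$ time. It computes the longest unbordered prefix of a fragment in $\Oh(\log^3n)$ time.
\end{lemma}
\begin{proof}
Let $V\ne\varepsilon$ lie on $\pi$, and put $j=\Last(V,r)$. We recursively compute $j'=\Last(Z_\pi,r)\ge j$. If $V$ does not cover $j'$, then $j=j'$. Otherwise, we return the largest $h\le r$ among the records of $\pi$ with $\theta>|V|$. No such $h$ is covered by $V$, so it suffices to show that $j$ is one of them.

A prefix of $V$ longer than $Z_\pi$ ends at $j'$. It starts at or after $j$, since $j$ is not covered. So there is a first position $s\ge j$ at which $Z_\pi^+$ starts, and $s<r$. Each position in $(j\dd s]$ is the end of a non-empty prefix of $V$ starting in $[j\dd s)$. By the choice of $s$, this is a prefix of $Z_\pi$. Thus $\Last(Z_\pi,s)=j$, and the record of $s$ has $h=j$ and $\theta>|V|$.

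The recursion has $\Oh(\log n)$ levels, each costing $\Oh(\log n)$ time. We build the paths in order of increasing $|Z_\pi|$, so each record needs one query to the part already built.

Finally, let $u$ be the longest unbordered prefix of $w[i\dd r)$. A prefix $V$ of $w[i\dd r)$ covers all positions in $(i\dd r]$ if and only if $|V|\ge|u|$. Indeed, a shorter $V$ does not cover $i+|u|$, and the converse follows from Proposition~\ref{prop:basic}(a). We find $|u|$ by binary search.
\end{proof}

\begin{lemma}\label{lem:repeat}
If $u=w[i\dd j)$ is the longest unbordered prefix of $w[i\dd r)$ and $u$ occurs in $w[j\dd r)$, then the fragment $w[i\dd j)$ belongs to $\K$.
\end{lemma}
\begin{proof}
Let $u$ lie on $\pi$, and let $s\ge j$ be the first position at which $Z_\pi^+$ starts. Then $s<r$. By Observation~\ref{obs:first}, the record of $s$ has $h=j$. As $u$ is unbordered, $\ov(R_\pi,j)=|u|$.
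\end{proof}

\subsection{Selecting Anchors (\textsc{FindAnchors} Function)}

\begin{mydef}[Good Anchor]
Let $t\in A_\tau$. The pair $(\tau,t)$ is \emph{good} for a fragment $w[i\dd j)$ of $w[l\dd r)$ if $0\le t-i<2\tau$, $t+2\tau\le j$, and $w[i\dd t+2\tau)$ occurs in $w[j\dd r)$.
\end{mydef}

\subparagraph{Implementation}
$\textsc{FindAnchors}(l)$ considers every power of two $\tau\le n/2$ and every multiple $g$ of $\tau$ in $[l\dd l+401\tau)$. It lists the following pairs whenever they exist.
\begin{enumerate}
\item The pairs $(\tau,t)$, where $t$ is the last element of $A_\tau$ before $g$ or the first one at or after $g$.
\item If $q=\per(w[g\dd g+3\tau-1))\le\tau/3$, the pair $(\tau',t)$ defined as follows. Let $\rho=\max(l,\,g-\lcs(g,g+q))$, let $\tau'$ be the least power of two with $\tau'\ge q$, and let $t$ be the first element of $A_{\tau'}$ at or after $\rho+q$.
\end{enumerate}
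This produces $\Oh(\log n)$ pairs in $\Oh(\log^2n)$ time.

\begin{lemma}\label{lem:anchors}
Under the assumptions of Lemma~\ref{lem:key}, either $i-l\le150$ or $\textsc{FindAnchors}(l)$ lists a pair that is good for $u$.
\end{lemma}
\begin{proof}
If $p\le3$, then $i-l\le150$. Otherwise, take the power of two $\tau$ with $4\tau\le p<8\tau$, and the multiple $g$ of $\tau$ in $[i\dd i+\tau)$. Lemma~\ref{lem:key} gives $i-l<400\tau$, so these values are considered. If $A_\tau$ meets $[i\dd i+2\tau)$, then one of the two anchors of Step~1 lies in this interval. It is good because $t+2\tau\le i+p$.

Otherwise, by density, the fragments of length $3\tau-1$ starting at $i$ and at $g$ both have periods at most $\tau/3$. They overlap in at least $2\tau$ letters. Hence they have the same smallest period $q$, which is a period of $w[i\dd g+3\tau-1)$. Thus $\rho\le i$. Moreover, $i-\rho<q$, since otherwise $w[i-q\dd j)$ would be an unbordered extension of $u$ by Proposition~\ref{prop:basic}(b).

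We have $i<\rho+q\le i+q$ and $q\le\tau'<2q$. So the fragment of length $3\tau'-1\ge2q$ starting at $\rho+q$ ends before $i+7q<i+3\tau$. It lies in $w[i\dd g+3\tau-1)$, and therefore its smallest period is $q>\tau'/3$. By density, the anchor of Step~2 satisfies $t<\rho+q+\tau'$. Hence $0<t-i<2\tau'$ and $t+2\tau'<i+3\tau\le i+p$, so $(\tau',t)$ is good.
\end{proof}

\subsection{Searching at an Anchor (\textsc{Search} Function)}\label{sec:search}

\subparagraph{Main idea}
There are only $\Oh(n/\tau)$ anchors in $A_\tau$, so we can afford separate records for each of the $2\tau$ possible \emph{offsets} $o=t-i$. The offset then becomes a coordinate of a range query. A record rules out short borders only. Long borders invalidate the records below a staircase with $\Oh(\log n)$ steps, which we compute at query time.

\subparagraph{Preprocessing}
Fix $\tau$. We use a pair of tries around the anchors, a device familiar from work on longest common factors (see, e.g.,~\cite{CKPR}). The \emph{right paths} are the heavy paths of $\mathcal F(A_\tau,2\tau)$. The \emph{left paths} are the heavy paths of the trie of the words $w[t-o\dd t)$ with $t\in A_\tau$ and $0\le o<\min(2\tau,t+1)$. In this trie, the parent is obtained by deleting the first letter, and the weight of a word is the number of anchors at which it ends.

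For a left path $\lambda$ and a right path $\pi$, the \emph{class} $A(\lambda,\pi)$ consists of the anchors at which the top word of $\lambda$ ends and $Z_\pi^+$ starts. Each anchor belongs to $\Oh(\log^2n)$ classes and keeps a list of them.

Consider a non-empty class and a word $x$ on $\lambda$ that ends at some anchor of this class. Since $|Z_\pi^+|\ge2\tau$, consistency gives
\begin{equation}\label{eq:class}
xZ_\pi^+\text{ starts at position }k\quad\Longrightarrow\quad k+|x|\in A(\lambda,\pi).
\end{equation}
Let $V_x$ be the longest prefix of $xR_\pi$ that occurs in $w$. By~\eqref{eq:class}, we can find it with $\Oh(1)$ queries $\lcs$ and $\lcp$ per anchor of the class. For \emph{every} $s\in A(\lambda,\pi)$, whether or not $x$ ends at $s$, we store with the class the record
\[
(o,h,\theta),\qquad\text{where } o=|x|,\quad h=\Last(xZ_\pi,s),\quad \theta=\ov(V_x,h)-o.
\]
Its weight is $h+o$. If $\theta$ is finite, the witness of $(V_x,h)$ is added to $\K$. The records of each class are stored using Proposition~\ref{prop:range}.

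\subparagraph{Implementation}
Let $t\in A_\tau$ and $t\le r$. The function $\textsc{Search}(\tau,t)$ processes each class $A(\lambda,\pi)$ containing $t$ as follows. Let $\kappa\ge2\tau$ be the length of the longest common prefix of $w[t\dd n)$ and $R_\pi$. If $t+\kappa=n$, put $s^*=t$. Otherwise, $w[t\dd t+\kappa+1)$ is the top word of a right path $\pi'$, and we let $s^*\ge t$ be the last anchor of $A(\lambda,\pi')$ not exceeding $r$. Define
\[
E(o)=\max\bigl(\{s^*\}\cup\{s+\lcp(s,t) : t<s\le s^*,\ \lcs(s,t)\ge o\}\bigr).
\]
A record $(o,h,\theta)$ of the class is \emph{admissible} if
\[
w[t-o\dd t)\text{ lies on }\lambda,\qquad t-o\in I,\qquad h\in J,\qquad h>E(o),\qquad\theta>\kappa.
\]
We report $w[t-o\dd h)$ for a heaviest admissible record, if there is one. The length of this fragment is the weight of the record minus $t$.

\begin{lemma}\label{lem:sound}
If $(o,h,\theta)$ is admissible, then $w[t-o\dd h)$ is unbordered.
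\end{lemma}
\begin{proof}
The fragment is non-empty because $h>s^*\ge t$. Suppose that it has a border of length $b$, and let $x=w[t-o\dd t)$. If $b\le o+\kappa$, the border is a prefix of $V_x$, and so $\theta\le\kappa$. Otherwise, $s=h-b+o$ satisfies $t<s<h\le r$, $\lcs(s,t)\ge o$, and $\lcp(s,t)\ge b-o>\kappa$. Then $\pi'$ exists, and $s\in A(\lambda,\pi')$ by~\eqref{eq:class}. Hence $s\le s^*$ and $h\le s+\lcp(s,t)\le E(o)$. Both cases contradict admissibility.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $i\in I$ and $j\in J$, let $u=w[i\dd j)$ be the longest unbordered prefix of $w[i\dd r)$, and let $(\tau,t)$ be good for $u$. Then the fragment $w[i\dd j)$ belongs to $\K$, or $\textsc{Search}(\tau,t)$ reports a fragment of length at least $|u|$.
\end{lemma}
\begin{proof}
Let $o=t-i$, and let $x=w[i\dd t)$ lie on $\lambda$. Among the right paths met by $w[t\dd n)$, choose the last one $\pi$ such that
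\[
|Z_\pi|<j-t\qquad\text{and}\qquad A(\lambda,\pi)\cap[j\dd r]\ne\emptyset.
\]
Such a path exists. Indeed, the first path has top word $w[t\dd t+2\tau)$, so it qualifies by~\eqref{eq:class} and the goodness of $(\tau,t)$.

Let $s$ be the first anchor of $A(\lambda,\pi)$ in $[j\dd r]$. The word $xZ_\pi^+$ is a prefix of $u$ and, by~\eqref{eq:class}, it does not occur in $w[j\dd s)$. Observation~\ref{obs:first} gives $\Last(xZ_\pi,s)=j$. So the class has a record $(o,j,\theta)$.

If $j-t\le\kappa$, then $u$ is a prefix of $V_x$. Thus $\ov(V_x,j)=|u|$, and $w[i\dd j)$ was added to $\K$.

Suppose that $j-t>\kappa$. The prefixes of $V_x$ of length at most $o+\kappa$ are then proper prefixes of $u$, so $\theta>\kappa$. The next path $\pi'$ exists and has $|Z_{\pi'}|=\kappa<j-t$. By the choice of $\pi$, we get $s^*<j$. If $E(o)\ge j$, some $s'\in(t\dd s^*]$ would make $w[s'-o\dd j)$ a border of $u$. Hence $E(o)<j$, and the record is admissible.
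\end{proof}

It remains to handle the condition $h>E(o)$. We use the standard behaviour of common extensions along an arithmetic progression of occurrences (cf.~\cite{KRRW}).

\begin{lemma}\label{lem:stair}
In $\Oh(\log^2n)$ time, one can partition the offsets into $\Oh(\log n)$ intervals on which $E$ is constant, and compute its values.
\end{lemma}
\begin{proof}
Apart from $s=s^*$, a position $s$ matters only if $w[s\dd s^*)$ is a border of $w[t\dd s^*)$. Prefix-suffix queries for $d=1,2,4,\dots$ list these positions as $\Oh(\log n)$ arithmetic progressions. Consider one of them, $s_0<\dots<s_k$, with $k\ge1$ and difference $q$. Then $q<d\le s^*-s_k$, the fragment $w[s_0\dd s^*)$ has period $q$, and $w[t\dd t+q)$ starts at each element of the progression.

Let $w[f\dd f')$ and $w[t-a\dd t+a')$ be the maximal extensions with period $q$ of $w[s_0\dd s^*)$ and $w[t\dd t+q)$, respectively. They are found in $\Oh(1)$ time. Each element $s$ of the progression satisfies
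\[
\lcs(s,t)\ge\min(s-f,\,a),\qquad s+\lcp(s,t)\ge\min(f',\,s+a').
\]
Both are equalities unless $s\in\{f+a,\,f'-a'\}$, since a common extension stops where exactly one of the two periodic fragments stops. The right-hand sides are non-decreasing in $s$. So every element outside $\{f+a,\,f'-a'\}$ is dominated by $s_k$ in both quantities, and we need to keep at most three elements per progression. Sorting the kept positions by $\lcs(s,t)$ gives the partition.
\end{proof}

\subsection{Answering a Query}\label{sec:query}

We store each fragment $w[i\dd j)$ of $\K$ as a point $(i,j)$ of weight $j-i$, using Proposition~\ref{prop:range}. Given $I=[l\dd l']$ and $J=[r'\dd r]$, we collect the following candidates:
\begin{enumerate}
\item a longest fragment of $\K$ that starts in $I$ and ends in $J$;
\item for each $i\in I$ with $i\le l+150$ and $i<r$, the longest unbordered prefix of $w[i\dd r)$, provided that it ends in $J$;
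\item the fragments reported by $\textsc{Search}(\tau,t)$, for all pairs with $t\le r$ listed by $\textsc{FindAnchors}(l)$.
\end{enumerate}
We also run these steps for the mirrored query on a second copy of the data structure, built for the reversal of $w$. A longest candidate from the two runs is returned.

\section{Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:cost}
The construction takes $\Oh(n\log^5n)$ time and space, and a query takes $\Oh(\log^6n)$ time.
\end{lemma}
\begin{proof}
For one value of $\tau$, the left trie has $\Oh(n)$ nodes, and the classes have total size $\Oh((n/\tau)\log^2n)$. Each member of a class contributes at most $2\tau$ records. Over all $\tau$, there are thus $\Oh(n\log^3n)$ records, and $|\K|=\Oh(n\log^3n)$. Each record is computed in $\Oh(\log^2n)$ time by Lemma~\ref{lem:last}. It costs a further $\Oh(\log^2n)$ time and space in Proposition~\ref{prop:range}. The rest of the preprocessing is cheaper.

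Steps 1 and 2 of a query take $\Oh(\log^3n)$ time. Step~3 examines $\Oh(\log n)$ anchors, each in $\Oh(\log^2n)$ classes. For each class, $s^*$ is found by binary search. The offsets $o$ for which $w[t-o\dd t)$ lies on $\lambda$ form an interval, found with one $\lcs$ query. By Lemma~\ref{lem:stair}, the admissible records are therefore the points in $\Oh(\log n)$ three-dimensional boxes. Each box is searched in $\Oh(\log^2n)$ time.
\end{proof}

\begin{theorem}\label{thm:main}
Any word of length $n$ over an ordered alphabet can be preprocessed deterministically in $\Oh(n\log^5n)$ time and space so that every \textsc{Longest Unbordered Factor Query} is answered in $\Oh(\log^6n)$ worst-case time.
\end{theorem}
\begin{proof}
The bounds are given by Lemma~\ref{lem:cost}. Every candidate is unbordered, starts in $I$, and ends in $J$; for Step~3 this follows from Lemma~\ref{lem:sound}.

Let $u=w[i\dd j)$ be a correct answer. It is inextensible in $w[l\dd r)$, and in particular it is the longest unbordered prefix of $w[i\dd r)$. Suppose first that $u$ has another occurrence in $w[l\dd r)$. This occurrence lies in $w[l\dd i)$ or in $w[j\dd r)$, and by symmetry we may assume the latter. By Lemma~\ref{lem:repeat}, Step~1 finds a candidate of length at least $|u|$.

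Otherwise $u$ occurs only once, and by symmetry we may assume that $i-l\le r-j$. By Lemma~\ref{lem:anchors}, either Step~2 finds $u$ or Step~3 examines a pair that is good for $u$. In the latter case, by Lemma~\ref{lem:complete}, Step~1 or Step~3 finds a candidate of length at least $|u|$.
\end{proof}

A rectangle with one point removed is a disjoint union of at most four rectangles. Hence all $k$ unbordered fragments starting in $I$ and ending in $J$ can be listed in $\Oh((k+1)\log^6n)$ time. Also, $\mu$ can be computed for all prefixes, all suffixes, or all windows of a given length in $\Oh(n\log^6n)$ total time.

Period queries reduce to $\Oh(\log n)$ common-extension and internal pattern matching queries~\cite{KRRW}. These remain available in polylogarithmic time when words are created by concatenation~\cite{DK}. Under SETH, the next theorem rules out any such polylogarithmic-time reduction for $\mu$. A \emph{straight-line program} of size $g$ defines $g$ words, each of which is a letter or the concatenation of two earlier words.

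\begin{theorem}\label{thm:lower}
Assume SETH. For every $\epsilon>0$ there is a constant $c$ such that the following problem has no $\Oh(g^{2-\epsilon})$-time algorithm. Given a straight-line program of size $g$ over three letters, whose words have length at most $g^c$, compute $\mu$ for each of these words.
\end{theorem}

In particular, a collection of words cannot support $g$ concatenations and $\mu$-queries in $\Oh(g^{1-\epsilon})$ amortised time per operation, even offline. The proof is in Appendix~\ref{app:lower}.

\section{Final Remark}\label{sec:final}

We do not know whether polylogarithmic query time is possible in linear space. The complexity of maintaining $\mu(w)$ under single-letter edits, which Theorem~\ref{thm:lower} does not cover, is also left open.

\appendix
\section{Appendix: Proof of Theorem~\ref{thm:lower}}\label{app:lower}

In the Orthogonal Vectors problem, we are given sets $B_1,\dots,B_N$ and $S_1,\dots,S_N$, all contained in $[1\dd d]$. We must decide whether some $B_m$ is disjoint from some $S_{m'}$. Under SETH, for every $\epsilon>0$ there is a constant $C$ such that this problem with $d=\lceil C\log N\rceil$ has no $\Oh(N^{2-\epsilon})$-time algorithm~\cite{IPZ,Williams}.

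\subsection{Words Encoding Set Intersection}

We write $Y\bowtie U$ if some non-empty suffix of $Y$ is a prefix of $U$. Let $a$, $b_k$, and $c_k$ be distinct letters. Put $X_0=a$, $D_0=c_0$, and
\[
X_k=X_{k-1}\,X_{k-1}\,b_k\,D_{k-1},\qquad D_k=c_k\,D_{k-1}\,c_k\,X_{k-1}\,b_k\,D_{k-1}.
\]
Note that $c_k$ does not occur in $X_k$, and that $|X_k|+|D_k|=\Oh(3^k)$. For $S,B\subseteq[1\dd k]$, we define words $U_S^k$ and $Y_B^k$, starting from $U^0_\emptyset=a$ and $Y^0_\emptyset=c_0$. Writing $U'=U^{k-1}_{S\setminus\{k\}}$ and $Y'=Y^{k-1}_{B\setminus\{k\}}$, we set
\[
U_S^k=\begin{cases}U'\,b_k\,D_{k-1}&\text{if }k\in S,\\ U'\,X_{k-1}\,b_k\,D_{k-1}&\text{if }k\notin S,\end{cases}
\qquad
Y_B^k=\begin{cases}c_k\,D_{k-1}\,c_k\,X_{k-1}\,b_k\,Y'&\text{if }k\in B,\\ c_k\,Y'&\text{if }k\notin B.\end{cases}
\]
By induction, $U_S^k$ is a suffix of $X_k$, and $Y_B^k$ is a prefix of $D_k$ ending with $c_0$.

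\begin{lemma}\label{lem:gadget}
\leavevmode
\begin{enumerate}
\item[(a)] Every prefix of $X_k$ is a concatenation of prefixes of $U_S^k$.
\item[(b)] $Y_B^k\bowtie U_S^k$ if and only if $B\cap S\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is clear. For (a), note that $X_k$ consists of a prefix of $X_{k-1}X_{k-1}$ followed by $U_S^k$. That prefix is a concatenation of prefixes of $U'$.

For (b), if $k\in B\cap S$, then $U'b_kY'$ is a suffix of $Y_B^k$ and a prefix of $U_S^k$. If the two sets share a smaller element, then $Y'\bowtie U'$, and so $Y_B^k\bowtie U_S^k$.

Conversely, suppose that $k\notin B\cap S$ and that a non-empty suffix $z$ of $Y_B^k$ is a prefix of $U_S^k$. Then $z$ does not contain $c_k$. If $z$ contained $b_k$, we would have $k\in B$ and hence $k\notin S$. The part of $z$ before $b_k$ would then be longer than $X_{k-1}$, so it would contain $c_k$. Thus $z$ does not contain $b_k$, and it is a prefix of $U'X_{k-1}$. By (a), it ends with a non-empty prefix $z'$ of $U'$. The first letter $c_{k-1}$ of $Y'$ does not occur in $z'$, so $z'$ is a suffix of $Y'$. Hence $Y'\bowtie U'$, and the sets intersect.
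\end{proof}

\subsection{The Reduction}

Take new letters $\$_1,\dots,\$_{N+1}$. Write $Y^d_{B_m}=G_mc_0$ and $H_m=\$_1G_1\cdots\$_mG_m$. Define
\[
T=\prod_{m=1}^N\bigl(X_d\,H_m\,c_0\bigr),\qquad V_S=U_S^d\,H_N\,\$_{N+1}.
\]

\begin{lemma}\label{lem:prefix}
The word $V_S$ is unbordered. It is the longest unbordered prefix of $V_ST$ if and only if $S$ intersects every $B_m$.
\end{lemma}
\begin{proof}
The letter $\$_{N+1}$ occurs only once in $V_ST$. So $V_S$ is unbordered and, for a non-empty prefix $T'$ of $T$, the word $V_ST'$ is bordered if and only if $T'\bowtie V_S$. By Lemma~\ref{lem:gadget}(a), and because $U_S^d$ is a suffix of $X_d$, every prefix of $X_dH_m$ is a concatenation of prefixes of $V_S$. Hence $T'\bowtie V_S$ can fail only if $T'$ ends with a complete block $X_dH_mc_0$.

Such a $T'$ ends with $\$_mG_mc_0$. This word does not occur in $V_S$, whose only $\$_m$ is followed by $G_m\$_{m+1}$. So any suffix of $T'$ that is a prefix of $V_S$ is a suffix of $Y^d_{B_m}$. It does not contain $\$_1$, and is therefore a prefix of $U_S^d$. Thus $T'\bowtie V_S$ if and only if $Y^d_{B_m}\bowtie U_S^d$, and Lemma~\ref{lem:gadget}(b) applies.
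\end{proof}

Next, we pass to a binary alphabet. Number the letters by bit strings $e_1\cdots e_k$ of a common length $k=\Oh(\log N)$. Let the morphism $\varphi$ map each letter to $110\,e_10\,e_20\cdots e_k0$. In an image of $\varphi$, the factor $11$ occurs only at the starts of codewords. A border of $\varphi(v)$ begins with $1$ and ends with $0$, so it begins with $11$ and consists of whole codewords. Hence $\varphi(v)$ is unbordered if and only if $v$ is. Moreover, if $V_S$ is the longest unbordered prefix of $V_ST$, then $T$ is a concatenation of prefixes of $V_S$ by Proposition~\ref{prop:basic}(a). All prefixes of $\varphi(V_ST)$ longer than $\varphi(V_S)$ are then bordered. So Lemma~\ref{lem:prefix} also holds for $\varphi(V_S)$ and $\varphi(V_ST)$.

\begin{lemma}\label{lem:mu}
Let $W=1Z$ be a binary word with longest unbordered prefix $u$. Then $\mu(W\#Z)=|W|+|u|$.
\end{lemma}
\begin{proof}
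Factors avoiding $\#$ have length at most $|W|$. Every other factor is $x\#y$, with $x$ a suffix of $W$ and $y$ a prefix of $Z$. It is bordered if and only if $y\bowtie x$. If $x\ne W$ and $|x\#y|>|W|$, then $x$ and $y$ overlap in $Z$, so $x\#y$ is bordered. Finally, $W\#y$ has length $|W|+|1y|$, and it is bordered if and only if the prefix $1y$ of $W$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each input set $S=S_{m'}$, write $\varphi(V_ST)=1Z_S$. By the preceding lemmas, $S$ intersects every $B_m$ if and only if
\[
\mu(1Z_S\#Z_S)=|\varphi(V_ST)|+|\varphi(V_S)|.
\]
All $N$ words $1Z_S\#Z_S$ are defined by one straight-line program of size $g=\Oh(N\log N)$, which can be constructed in $\Oh(N\log N)$ time. Indeed, each of the $\Oh(N)$ codewords takes $\Oh(\log N)$ concatenations. The images of all $X_k$ and $D_k$ take $\Oh(d)$ in total, and the image of each $G_m$ takes $\Oh(d)$. The images of all $H_m$ and of $T$ take $\Oh(N)$ in total. Each word $1Z_S\#Z_S$ then takes $\Oh(d+\log N)$ more.

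All these words have length $\Oh(N^23^d\log N)$, which is at most $g^c$ for a constant $c$ depending only on $C$. An $\Oh(g^{2-\epsilon})$-time algorithm, where we may assume $\epsilon<1$, would thus solve Orthogonal Vectors in $\Oh(N^{2-\epsilon/2})$ time. Taking the constant $C$ that corresponds to $\epsilon/2$, we contradict SETH.
\end{proof}

\end{document}
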